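\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\newcommand{\del}{\partial}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weighted geodesics and Li's conjecture]{Weighted Geodesics and M.~Li's Compactness Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Yan and Zhu, conjectured by M.~Li: a complete Riemannian manifold with nonnegative Ricci curvature whose boundary has second fundamental form $h\ge1$ is compact and has finite fundamental group. We apply Myers' argument to a curve minimizing length with weight $\sqrt{1+\rho}$, where $\rho$ is the distance to the boundary. This also bounds the diameter independently of the dimension.
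\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement.}
Myers \cite{Myers} bounded the diameter of a complete manifold with uniformly positive Ricci curvature by varying a shortest geodesic. M.~Li asked whether compactness persists when the Ricci curvature is only nonnegative and the positivity is supplied by a boundary.

\begin{conjecture}[{\cite[Conjecture 1.3]{Li}}]\label{conj:Li}
A complete Riemannian manifold with $\Ric\ge0$, whose boundary is nonempty and has second fundamental form bounded below by a positive constant, is compact and has finite fundamental group.
\end{conjecture}

Ge--Li \cite{GeLi} treated nonnegative sectional curvature; see also Wu \cite{Wu} for surfaces. The conjecture was settled by Yan--Zhu \cite{YanZhu}. They separate the parabolic and nonparabolic cases, derive a monotonicity formula for a Neumann potential in each, and conclude with a trace Poincar\'e inequality. Fujitani \cite{Fujitani} then found a shorter proof by estimating the Neumann spectral gap from both sides. His lower bound combines Reilly's formula, a trace Poincar\'e inequality from \cite{YanZhu} and the essential self-adjointness of the Neumann Laplacian. His upper bound uses Bishop--Gromov comparison for manifolds with convex boundary.

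We show that the second variation of curves is enough. No partial differential equation, spectral theory or volume comparison enters the proof.

As usual, $M$ is connected and has dimension $n\ge2$. Completeness refers to the length distance $\dist$, so closed bounded sets are compact by the Hopf--Rinow--Cohn-Vossen theorem \cite[Theorem 2.5.28]{BBI}. We write $\mathring M$ for the interior, $\nu$ for the outward unit normal, and
\[
 h(X,Y)=\langle\nabla_X\nu,Y\rangle,\qquad H=\tr h,\qquad \rho=\dist(\cdot,\del M).
\]
The curvature tensor is signed so that $R(X,Y,Y,X)$ is the sectional curvature of an orthonormal pair. By scaling, the constant in Conjecture~\ref{conj:Li} may be taken to be $1$.

\begin{theorem}\label{thm:main}
If $(M^n,g)$ is complete, has nonempty smooth boundary, and satisfies $\Ric_g\ge0$ and $h\ge1$, then
\[
 \diam M\le 2\pi\sqrt{\frac{n}{n-1}}.
\]
In particular, $M$ is compact and $\pi_1(M)$ is finite.
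\end{theorem}

Only the diameter bound needs proof. It gives compactness, and it applies equally to the universal cover, which therefore has finitely many sheets. The bound is at most $2\sqrt2\,\pi$ for every $n$. The bound $\sqrt{2(n+1)(n+2)/(n-1)}$ of \cite{Fujitani} is better in low dimensions, but tends to infinity with $n$.

\subsection{Strategy and outline of the proof.}
An ordinary shortest geodesic need not touch $\del M$, so its second variation does not detect $h$. The function $\rho$ carries the boundary curvature into the interior: it is classical that $\rho\le1$ and that $\Delta\rho\le-(n-1)$ in a weak sense. We therefore join two interior points by a curve $\gamma$ minimizing
\[
 L(c)=\int\sqrt{1+\rho(c)}\;|\dot c|\di t .
\]
The weight favors curves near $\del M$, but $h\ge1$ outweighs this preference, and $\gamma$ stays in the interior. Parametrized with speed $\sqrt{1+\rho}$ on an interval $[0,T]$, it also minimizes $\int_0^T(|\dot c|^2+\rho(c))\di t$. If $\rho$ were smooth, Myers' variations would give
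\[
 0\le\int_0^T\Bigl(2n\dot\varphi^2-2\varphi^2\Ric(\dot\gamma,\dot\gamma)+\varphi^2\Delta\rho\Bigr)\di t,
 \qquad \varphi(t)=\sin\frac{\pi t}{T}.
\]
Here $-\Delta\rho$ plays the part of positive Ricci curvature and bounds $T$. Since $\rho$ is only Lipschitz, the proof uses second differences in place of second derivatives.

The ingredients have a history. Myers-type estimates for conformal metrics with a superharmonic factor are due to Shen--Ye \cite{ShenYe}, whose argument is the closest in method to ours. Conformal factors depending on $\rho$ were used by F.-Y.~Wang \cite{Wang} to make a boundary convex; we go the other way, and give up some convexity to gain positivity inside. The passage from weighted length to action is the Jacobi--Maupertuis principle, and the second variation of an action with a potential appears in Li--Yau \cite{LiYau}. What we add is the observation that, under Li's hypotheses, the explicit weight above both keeps minimizers off the boundary and bounds their length.

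Section~\ref{sec:diameter} proves the diameter bound. For completeness, Appendix~\ref{app:rho} proves the classical facts about $\rho$ in the form that we use.

\section{Diameter estimate}\label{sec:diameter}

In this section $(M,g)$ is as in Theorem~\ref{thm:main}. Since $\mathring M$ is dense in $M$, the theorem reduces to the following statement.

\begin{proposition}\label{prop:diameter}
Any two distinct points $p,q\in\mathring M$ satisfy $\dist(p,q)\le2\pi\sqrt{n/(n-1)}$.
\end{proposition}

We first state what is needed about $\rho$. For $x\in\mathring M$, an orthonormal basis $e=(e_1,\dots,e_n)$ of $T_xM$, and $|s|<\rho(x)$, put
\[
 D_s\rho(x,e)=\sum_{i=1}^n\Bigl(\rho(\exp_x(se_i))+\rho(\exp_x(-se_i))-2\rho(x)\Bigr).
\]

\begin{lemma}\label{lem:rho}
The distance to the boundary has the following properties.
\begin{enumerate}
\item[(i)] $\rho\le1$ on $M$.
\item[(ii)] $\limsup_{s\to0}s^{-2}D_s\rho(x,e)\le-(n-1)$ for all $x\in\mathring M$ and all $e$.
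\item[(iii)] For each compact $K\subset\mathring M$ there are $C,s_0>0$ such that $D_s\rho(x,e)\le Cs^2$ for all $x\in K$, all $e$, and $|s|\le s_0$.
\end{enumerate}
\end{lemma}

These are the inradius estimate \cite{Kasue83,Li}, the Laplacian comparison \cite{Kasue82} and the local semiconcavity of $\rho$; see Appendix~\ref{app:rho}.

\subsection{Existence of an interior minimizer}

\begin{lemma}\label{lem:minimizer}
Among Lipschitz curves in $M$ from $p$ to $q$ there is one, $\gamma$, that minimizes $L$. It does not meet $\del M$.
\end{lemma}

\begin{proof}
Take a minimizing sequence $c_j:[0,1]\to M$ with constant speeds $\ell_j$. These are bounded, since $\ell_j\le L(c_j)$. By Arzel\`a--Ascoli we may assume that $\ell_j\to\ell$ and that $c_j$ converges uniformly to an $\ell$-Lipschitz curve $\gamma$. Then
\[
 L(\gamma)\le\ell\int_0^1\sqrt{1+\rho(\gamma)}\di t=\lim_{j\to\infty}L(c_j),
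\]
so $\gamma$ is a minimizer.

Suppose that $\gamma(t_0)\in\del M$. Near the compact set $\gamma([0,1])\cap\del M$, take Fermi coordinates $(r,y)$, where $r=\rho$ and $y$ ranges over a relatively compact open set $U\subset\del M$. In these coordinates $g=\di r^2+g_r$ and $\del_rg_r|_{r=0}=-2h$, so
\[
 \del_r\bigl((1+r)g_r\bigr)\big|_{r=0}=g_0-2h\le-g_0 .
\]
By compactness, we can choose $0<\varepsilon<\min\{\rho(p),\rho(q)\}$ so that the part of $\gamma$ in $\{\rho\le\varepsilon\}$ lies in the coordinate region, and
\begin{equation}\label{eq:collar}
 (1+\varepsilon)g_\varepsilon\le(1+r)g_r\qquad\text{on $U$, for }0\le r\le\varepsilon .
\end{equation}
Let $(a,b)$ be the component of $\{t:\rho(\gamma(t))<\varepsilon\}$ containing $t_0$, and write $\gamma=(r(t),y(t))$ on $[a,b]$. The arc $(\varepsilon,y(t))$ has the same endpoints as $\gamma|_{[a,b]}$, and \eqref{eq:collar} gives
\[
 (1+\varepsilon)\,g_\varepsilon(\dot y,\dot y)\le(1+r)\bigl(\dot r^2+g_r(\dot y,\dot y)\bigr)\qquad\text{a.e. on }[a,b].
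\]
The inequality is strict where $\dot r\ne0$. This happens on a set of positive measure, because $r(a)=\varepsilon$ and $r(t_0)=0$. Substituting the new arc thus decreases $L$, a contradiction.
\end{proof}

\begin{remark}
This is the only step that needs a lower bound on $h$ itself; Lemma~\ref{lem:rho} uses only $\Ric_g\ge0$ and $H\ge n-1$. Those weaker conditions do not imply compactness when $n\ge3$, as the product of $\mathbb R^{n-2}$ with a disk of radius $1/(n-1)$ shows.
\end{remark}

\subsection{Action functional}

Parametrize $\gamma$ by arclength $\tau$, and then change to the parameter $t$ given by $\di t=(1+\rho(\gamma))^{-1/2}\di\tau$. We obtain a Lipschitz curve $\gamma:[0,T]\to\mathring M$ with
\begin{equation}\label{eq:speed}
 |\dot\gamma|^2=1+\rho(\gamma)\qquad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:action}
Among Lipschitz curves $c:[0,T]\to M$ from $p$ to $q$, the curve $\gamma$ minimizes
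\[
 E(c)=\int_0^T\bigl(|\dot c|^2+\rho(c)\bigr)\di t .
\]
\end{lemma}

\begin{proof}
We have $|\dot c|^2+1+\rho(c)\ge2\sqrt{1+\rho(c)}\,|\dot c|$, with equality for $c=\gamma$ by \eqref{eq:speed}. Hence $E(c)+T\ge2L(c)\ge2L(\gamma)=E(\gamma)+T$.
\end{proof}

\subsection{Second variation argument}

\begin{proof}[Proof of Proposition~\ref{prop:diameter}]
Let $e(t)=(e_1(t),\dots,e_n(t))$ be a parallel orthonormal frame along $\gamma$. It solves a linear ODE with bounded measurable coefficients, so it exists and is Lipschitz. Put $\varphi(t)=\sin(\pi t/T)$ and
\[
 \gamma_{i,s}(t)=\exp_{\gamma(t)}\bigl(s\varphi(t)e_i(t)\bigr).
\]
By Lemma~\ref{lem:minimizer}, for small $|s|$ these are Lipschitz curves in $\mathring M$ from $p$ to $q$.

For a.e. $t$, the field $J(s)=\dot\gamma_{i,s}(t)$ is the Jacobi field along the geodesic $s\mapsto\gamma_{i,s}(t)$ with $J(0)=\dot\gamma$ and $J'(0)=\dot\varphi e_i$. The Jacobi equation gives
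\[
 (|J|^2)''(0)=2\dot\varphi^2-2\varphi^2R(e_i,\dot\gamma,\dot\gamma,e_i).
\]
The initial data of these geodesics and Jacobi fields stay in a compact set. Taylor's theorem therefore yields, uniformly for a.e. $t$,
\[
 \sum_{i=1}^n\bigl(|\dot\gamma_{i,s}|^2+|\dot\gamma_{i,-s}|^2-2|\dot\gamma|^2\bigr)
 =2s^2\bigl(n\dot\varphi^2-\varphi^2\Ric(\dot\gamma,\dot\gamma)\bigr)+O(|s|^3).
\]
Using Lemma~\ref{lem:action} and $\Ric_g\ge0$, we get
\begin{align*}
 0&\le s^{-2}\sum_{i=1}^n\bigl(E(\gamma_{i,s})+E(\gamma_{i,-s})-2E(\gamma)\bigr)\\
 &\le2n\int_0^T\dot\varphi^2\di t+\int_0^Ts^{-2}D_{s\varphi(t)}\rho\bigl(\gamma(t),e(t)\bigr)\di t+O(|s|).
\end{align*}
The last integrand is continuous in $t$, and it is bounded above independently of $t$ and of small $s$ by Lemma~\ref{lem:rho}(iii). By Lemma~\ref{lem:rho}(ii), its upper limit as $s\to0$ is at most $-(n-1)\varphi(t)^2$. Fatou's lemma now gives
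\[
 0\le2n\int_0^T\dot\varphi^2\di t-(n-1)\int_0^T\varphi^2\di t
 =\frac T2\left(\frac{2n\pi^2}{T^2}-(n-1)\right).
\]
Thus $T\le\pi\sqrt{2n/(n-1)}$. Finally, $|\dot\gamma|\le\sqrt2$ by \eqref{eq:speed} and Lemma~\ref{lem:rho}(i), so
\[
 \dist(p,q)\le\sqrt2\,T\le2\pi\sqrt{\frac n{n-1}}.\qedhere
\]
\end{proof}

\appendix
\section{Distance to the Boundary}\label{app:rho}

The arguments below are standard; compare \cite{Kasue82,Kasue83,Li}. The support function in (iii) is that of Calabi \cite{Calabi}.

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Fix $x\in\mathring M$, put $\ell=\rho(x)$, and let $\sigma:[0,\ell]\to M$ be a shortest unit speed curve from $\del M$ to $x$. It is a geodesic with $\sigma'(0)=-\nu$, and it meets $\del M$ only at $\sigma(0)$. Any smooth field $X$ along $\sigma$ with $X(0)$ tangent to $\del M$ generates a variation $\sigma_s$ with $\sigma_s(0)\in\del M$ and $\sigma_s(\ell)=\exp_x(sX(\ell))$. If $V$ is the part of $X$ orthogonal to $\sigma'$, the second variation formula reads
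\[
 \frac{\di^2}{\di s^2}\Big|_{s=0}\length(\sigma_s)=I(V):=\int_0^\ell\bigl(|V'|^2-R(V,\sigma',\sigma',V)\bigr)\di\tau-h(V(0),V(0)).
\]
Let $Y_1,\dots,Y_{n-1}$ be parallel orthonormal fields normal to $\sigma$. For a smooth function $f$ on $[0,\ell]$ with $f(0)=1$, the bounds $\Ric_g\ge0$ and $H\ge n-1$ give
\begin{equation}\label{eq:trace}
 \sum_{j=1}^{n-1}I(fY_j)\le(n-1)\left(\int_0^\ell (f')^2\di\tau-1\right).
\end{equation}

(i) Take $f=1-\tau/\ell$. The corresponding variations fix $x$, so $I(fY_j)\ge0$ by the minimality of $\sigma$. Then \eqref{eq:trace} gives $0\le1/\ell-1$.

(ii) Let $V_i$ be the parallel field whose value at $x$ is the part of $e_i$ orthogonal to $\sigma'(\ell)$, and let $\sigma_{i,s}$ be a variation generated as above by $V_i+\frac\tau\ell\langle e_i,\sigma'(\ell)\rangle\sigma'$. Then $\rho(\exp_x(se_i))\le\length(\sigma_{i,s})$, with equality at $s=0$. Hence
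\[
 \limsup_{s\to0}s^{-2}D_s\rho(x,e)\le\sum_{i=1}^nI(V_i)=\sum_{j=1}^{n-1}I(Y_j)\le-(n-1).
\]
The two sums agree because each is the trace of the quadratic form $I$ on parallel normal fields. The last step is \eqref{eq:trace} with $f=1$.

(iii) Choose $\delta>0$ so small that the closed $3\delta$-neighborhood $K'$ of $K$ lies in $\mathring M$ and $\dist(z,w)$ is smooth for $z,w\in K'$ with $0<\dist(z,w)\le2\delta$. For $x\in K$ put $z=\sigma(\ell-\delta)$. Then
\[
 \rho\le\rho(z)+\dist(z,\cdot),\qquad\text{with equality at }x.
\]
For $|s|\le\delta/2$, the points $\exp_x(se_i)$ lie at distance between $\delta/2$ and $3\delta/2$ from $z$. By compactness, the Hessian of $\dist(z,\cdot)$ is bounded there by a constant $C'>0$ independent of $x$ and $z$. Therefore $D_s\rho(x,e)\le nC's^2$.
\end{proof}

\end{document}
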